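# Atomic levels in an optical lattice near a surface without a short-range model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The levels of an atom in a vertical optical lattice near a mirror have so far been calculated by adopting a model for the unknown short-range atom-surface interaction. We remove this assumption. For every well, we derive an exact relation between the shift and the width produced by a partially absorbing surface. For an arbitrary surface, we bound the error of a parameter-free level calculation, with explicit constants and an optimal tunneling exponent. For ⁸⁷Rb below the mirror, at a depth of three recoil energies and an interrogation time of 0.15 s, nothing that happens within 0.9 µm of the mirror can change a level frequency by more than $5\times10^{-5}$ Hz from the 17th well (4.5 µm) onward.

## I. Introduction

An interferometer with atoms held in a vertical optical lattice converts the atom-surface potential into a frequency. The FORCA-G experiment uses this principle to measure the Casimir-Polder interaction and to search for non-Newtonian gravity, with a target of $10^{-4}$ Hz [1]. It has now given evidence of the Casimir-Polder force [2], and other lattice measurements have been performed [3] or proposed [4]. Interpreting such experiments requires energy levels with a known theoretical error.

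The difficulty is that the wavefunctions reach the mirror, where the potential diverges as $z^{-3}$. Messina, Pelisson, Angonin and Wolf [5] made the first-order shifts finite by giving the atom a radius, and found variations of about 10% between plausible radii. Lifetimes were then calculated for a mirror modeled as a barrier [6]. The most complete treatment known to us is that of Maury *et al.* [7], who added a Lennard-Jones core and solved the problem numerically without perturbation theory. Their levels are stable under changes of the core, except near avoided crossings with adsorbed states of unknown energy. These works estimate the uncertainty by varying parameters within a model. None bounds the effect of a real surface, which can be resonant, inelastic and warm.

Here we obtain such bounds. We show that the effect of any surface on a level is controlled by one number, the slope of a reference wavefunction at a cut, and we bound this number explicitly for the continuum Hamiltonian. For all wells, including those too close for this bound to be useful, we determine exactly how the shift and width depend on the short-range reflection amplitude.

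Several ingredients are borrowed. Absorbing boundary conditions were used for antihydrogen above a mirror in Refs. [8,9], and the parametrization by a reflection amplitude is familiar from reactive collisions [10]. The quadratic-form inequality of section III is Wojtkowski's [11]. The Zener exponent is known as a weak-field asymptotic result [12,13], and ladders with a boundary have been studied in tight-binding models [14,15]. To our knowledge, the finite-field decay estimate (10) and the resulting error bars for arbitrary surfaces are new.

Section II defines the system and section III treats the decay of the trapped states. Section IV deals with the short-range interaction, and section V applies the results to FORCA-G. Their scope is examined in section VI.

## II. The physical system

Let $k_l$ be the lattice wavenumber and $x=k_lz$ the distance from the mirror. Energies are in units of $E_r=\hbar^2k_l^2/2m$ and times in units of $\hbar/E_r$. Away from contact, the motion is governed by

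$$h=-\frac{d^2}{dx^2}+U\sin^2x+fx+V(x),\qquad f=\pm\frac{\delta}{\pi}.\tag{1}$$

Well $n$ is at $x=n\pi$. The mirror is below the atom for $f>0$, as in Ref. [5], and above it for $f<0$, as in Refs. [2,7]. For ⁸⁷Rb in FORCA-G, $\pi/k_l=266$ nm, $E_r/2\pi\hbar=8.11$ kHz and $\delta=0.070068$ [5].

The potential $V$ is real, continuous for $x>0$ and vanishes at infinity. It contains the Casimir-Polder term and any Yukawa or electrostatic term. As in Ref. [7], it is kept to all orders.

We now define levels that contain no information about the short-range region. Choose a lattice maximum $x_0>0$, called the cut. For $f>0$ let $\Omega=(x_0,\infty)$. For $f<0$ let $\Omega=(x_0,x_0')$, where $x_0'$ is a second maximum on the downhill side.

A *reference level* $E_n$ is an eigenvalue of $h$ on $\Omega$ with Dirichlet conditions. Its real normalized eigenfunction $u$ satisfies

$$u''=\bigl[U\sin^2x-\lambda(x)\bigr]u,\qquad \lambda(x)=E_n-fx-V(x).\tag{2}$$

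The quantity that will control all surface effects is

$$s^2=u'(x_0)^2\quad(f>0),\qquad s^2=u'(x_0)^2+u'(x_0')^2\quad(f<0).\tag{3}$$

## III. Decay of the Wannier-Stark states

### A. Transfer across half a period

A *half-cell* is the interval between a lattice minimum and an adjacent maximum. Let $T$, with $\det T=1$, propagate $(u,u')$ across it. Let $\mu_k^{XY}$ be the ordered eigenvalues of $-d^2/dx^2+U\sin^2x-\lambda(x)$ on the half-cell, with Dirichlet (D) or Neumann (N) conditions $X$ on the left and $Y$ on the right. Then

$$\begin{aligned}
T_{11}&=\prod_{k\ge1}\frac{\mu^{ND}_k}{(2k-1)^2},&T_{12}&=\frac\pi2\prod_{k\ge1}\frac{\mu^{DD}_k}{(2k)^2},\\
T_{22}&=\prod_{k\ge1}\frac{\mu^{DN}_k}{(2k-1)^2},&T_{21}&=\frac\pi2\,\mu_0^{NN}\prod_{k\ge1}\frac{\mu^{NN}_k}{(2k)^2}.
\end{aligned}\tag{4}$$

These are the standard Hadamard factorizations, valid for any bounded real potential [16].

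For $\lambda=0$ the eigenvalues are the band edges of the untilted lattice. We write $e_k^-$ for those with N at the minimum and D at the maximum, $e_k^+$ for the opposite choice, and $e_k^D$, $e_k^N$ for equal conditions at both ends. The first band is $[E_b,E_-]$ and the first gap is $(E_-,E_+)$, with $E_b=e_0^N$ and $E_\pm=e_1^\pm$. All other edges exceed $E_+$. The functions

$$F_\pm(\lambda)=\prod_{k\ge2}\frac{e_k^\pm-\lambda}{(2k-1)^2},\qquad F_D(\lambda)=\frac\pi2\prod_{k\ge1}\frac{e^D_k-\lambda}{(2k)^2}\tag{5}$$

are therefore positive for $\lambda\le E_+$.

For constant $\lambda$, the two halves of a period are mirror images, and the half-trace of the period matrix is $T_{11}T_{22}+T_{12}T_{21}$. Outside the bands its modulus is $\cosh\pi\kappa$, where $\kappa(\lambda)$ is the imaginary Bloch wavenumber. Hence

$$\sinh^2\frac{\pi\kappa}2=\begin{cases}(\lambda-E_-)(E_+-\lambda)F_-F_+,&E_-<\lambda<E_+,\\ T_{12}T_{21},&\lambda<E_b.\end{cases}\tag{6}$$

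We also need a simple bound below the band. Let $\psi_0>0$ be the periodic solution at $E_b$, and $\psi>0$ the growing Floquet solution at $\lambda<E_b$. The periodic function $q=\psi'/\psi-\psi_0'/\psi_0$ has mean $\kappa$ and obeys

$$q'+2q\,\psi_0'/\psi_0+q^2=E_b-\lambda.$$

At any zero it would have $q'>0$, so by periodicity it has none. Dividing by $q$ and averaging gives $\kappa=(E_b-\lambda)\langle1/q\rangle\ge(E_b-\lambda)/\kappa$, that is,

$$\kappa(\lambda)\ge\sqrt{E_b-\lambda}.\tag{7}$$

### B. Slope at the cut

Let $x_j=x_0+j\pi/2$ for $0\le j\le N$, with $N\ge2$ even and $x_N\in\Omega$. Suppose that $\lambda_j^-\le\lambda(x)\le\lambda_j^+$ on $[x_{j-1},x_j]$. By the min-max principle, each $\mu_k$ of this half-cell lies between $e_k-\lambda_j^+$ and $e_k-\lambda_j^-$. We distinguish two cases.

**(a) In the gap:** $E_-<\lambda_j^-\le\lambda_j^+\le E_+$ for $1\le j\le N$. Equation (4) fixes the signs of the entries. From a maximum to a minimum, and from a minimum to a maximum, respectively,

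$$T=\begin{pmatrix}c&d\\-a&-b\end{pmatrix},\qquad T=\begin{pmatrix}-b&d\\-a&c\end{pmatrix},$$

with $a,b,c,d\ge0$ and $ad-bc=1$. It also gives

$$b\ge(\lambda_j^--E_-)F_-(\lambda_j^+),\qquad c\ge(E_+-\lambda_j^+)F_+(\lambda_j^+),\qquad d\ge F_D(\lambda_j^+).$$

Set $Q_j=(-1)^ju(x_j)u'(x_j)$. For the first matrix, with $u$ and $u'$ evaluated at $x_{j-1}$,

$$Q_j=ac\,u^2+bd\,u'^2+(ad+bc)Q_{j-1}.$$

The second matrix gives the same expression with $b$ and $c$ exchanged. The arithmetic-geometric mean inequality then yields, as in Ref. [11],

$$Q_j\ge\bigl(\sqrt{1+bc}+\sqrt{bc}\bigr)^2Q_{j-1}.$$

Since $Q_1=bd\,u'(x_0)^2>0$, all the $Q_j$ with $j\geq1$ are positive, and $Q_j\ge e^{g_j}Q_{j-1}$ with

$$g_j=2\operatorname{arsinh}\sqrt{(\lambda_j^--E_-)(E_+-\lambda_j^+)F_-(\lambda_j^+)F_+(\lambda_j^+)}.\tag{8}$$

**(b) Below the band:** $\lambda_j^+<E_b$ for $1\le j\le N$. All entries of $T$ are now positive and at least equal to their values for the constant $\lambda_j^+$. The same calculation, with $Q_j=u(x_j)u'(x_j)$ and $T_{12}T_{21}$ in place of $bc$, gives $Q_j\ge e^{g_j}Q_{j-1}$ with

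$$g_j=\pi\kappa(\lambda_j^+)\ge\pi\sqrt{E_b-\lambda_j^+}.\tag{9}$$

The starting value is $Q_1=T_{12}T_{22}\,u'(x_0)^2$.

In both cases, normalization bounds $Q_N$ from above. Let $\Omega'$ be the part of $\Omega$ beyond $x_N$ and $\Lambda=\sup_{\Omega'}\lambda$. Integration by parts gives

$$Q_N=\int_{\Omega'}\bigl[\lambda u^2-u'^2-U\sin^2x\,u^2\bigr]dx\le\Lambda-E_b,$$

because $E_b$ is the lowest Neumann eigenvalue of every half-cell. We conclude that

$$\boxed{\,u'(x_0)^2\le P\,e^{-S},\qquad S=\sum_{j=2}^Ng_j,\qquad P=\frac{\Lambda-E_b}{p\,F_-(\lambda_1^+)F_D(\lambda_1^+)}\,}\tag{10}$$

where $p=\lambda_1^--E_-$ in case (a) and $p=E_--\lambda_1^+$ in case (b). By reflection the result also applies at $x_0'$. It involves no single-band or semiclassical approximation, and only upper and lower bounds on $V$ are needed.

### C. Exactness of the exponent

Take $V=0$ and $f\to0^+$, with $\lambda(x_0)$ tending to a point $\lambda_0$ inside the gap. Choose $N$ as large as case (a) allows. By Eq. (6), $fS$ is a Riemann sum converging to $2I$, where $I=\int_{E_-}^{\lambda_0}\kappa\,d\lambda$, while $P$ stays bounded.

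For a matching lower bound, fix $\omega>0$ and define $X$ by $\lambda(X)=E_b-\omega$. The Neumann inequality gives $\int_\Omega(\lambda-E_b)u^2\ge0$. The interval $(x_0,X)$ therefore carries a probability of at least $\omega/(E_+-E_b+\omega)$.

For constant $\lambda\in[E_b-\omega,E_+]$, triangularizing the period matrix bounds the norm of its $L$-th power by $CLe^{\pi L\kappa}$. Here $C$ is uniform and $\kappa=0$ in the band. Fix $L$ with $CL\le e^{\pi L\omega}$. For small $f$, continuity bounds the true matrix over $L$ periods by $e^{\pi L(\kappa+2\omega)}$. Multiplying these bounds gives $|u|\le C's\,e^{[I+O(\omega)]/f}$ on $(x_0,X)$, an interval of length $O(1/f)$. Comparing with its probability and letting $\omega\to0$, we find

$$\lim_{f\to0^+}f\ln s^2=-2\int_{E_-}^{\lambda_0}\kappa(\lambda)\,d\lambda.\tag{11}$$

Thus the bound (10) attains the exact Zener exponent in the gap.

## IV. Short-range interaction

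### A. Reflection amplitude

In subsections A–C we assume that $V$ is twice continuously differentiable and behaves, with its two derivatives, as $-c_3/x^3$ for $x\to0$. With $k=\sqrt{-V}$, both $k^{-1}$ and $k^{-1/2}(k^{-1/2})''$ are integrable at the origin. The Liouville-Green theorem [17] then provides exact solutions of $hw=Ew$ such that

$$w_\pm\sim k^{-1/2}\exp\Bigl(\pm i\int^xk\,dx'\Bigr)\qquad(x\to0).$$

For real $E$ they are complex conjugates, with $w_-w_+'-w_-'w_+=2i$.

Outside the contact region, the elastic wave is proportional to

$$w_r=w_-+r(E)\,w_+,\qquad \operatorname{Im}(\bar w_rw_r')=-(1-|r|^2).\tag{12}$$

Here $|r|^2\le1$ is the probability of elastic return from contact. Quantum reflection from the tail of $V$ is already contained in $w_\pm$. Full absorption, $r=0$, leaves no free parameter [8,9]. We allow $r$ to depend arbitrarily on $E$.

### B. Shifts and widths

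Let $\phi$ be a normalized state supported outside the contact region, with bounded support if $f<0$. Let $G_r(E)$ be the expectation value of the retarded Green function in this state, and write

$$G_r(E)=\frac1{E-\Sigma_r(E)},\qquad\Sigma_r=\Delta_r-\frac i2\Gamma_r.$$

The line shape is $-\operatorname{Im}G_r/\pi$. When $\Sigma_r$ varies little across a line, $\Delta_r$ and $\Gamma_r$ are its position and width. The following relations do not need this approximation. They hold at every real energy with $\operatorname{Im}G_0\ne0$.

For $f>0$, the real solution decaying at infinity can be written $\psi=\alpha w_++\bar\alpha w_-$ with $|\alpha|=1$. The Green kernel is

$$G_r(x,x')=\frac{w_r(x_<)\psi(x_>)}{2i(\alpha-r\bar\alpha)}.$$

Put $\tilde r=r\bar\alpha^2$, so that $w_r=(1-\tilde r)w_-+r\bar\alpha\psi$. Using $\operatorname{Im}G_0(x,x')=-\psi(x)\psi(x')/4$, we obtain

$$G_r=\operatorname{Re}G_0+i\operatorname{Im}G_0\,\frac{1+\tilde r}{1-\tilde r}.$$

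Equivalently, $(G_r-G_0)/(G_r-\bar G_0)=\tilde r$. It follows that $r'=(\Sigma_r-\Sigma_0)/(\Sigma_r-\bar\Sigma_0)$ equals $\tilde r\,\bar G_0/G_0$, which is $r$ times a phase independent of $r$. Solving for $\Sigma_r$ gives

$$\Sigma_r=\Delta_0-\frac{i\Gamma_0}{2}\,\frac{1+r'}{1-r'}.\tag{13}$$

For $f<0$, $\psi=\alpha w_++\alpha'w_-$ is the outgoing solution. Its current is positive, so $|\alpha'|<|\alpha|$ and $G_r$ is holomorphic in $|r|<1$. Moreover, $-\operatorname{Im}G_r$ is the sum of the currents leaving on the two sides. It is nonnegative, and hence positive by the maximum principle. The Schwarz lemma then gives Eq. (13) with $|r'|\le|r|$.

Separating real and imaginary parts,

$$\Delta_r-\Delta_0=\Gamma_0\frac{\operatorname{Im}r'}{|1-r'|^2},\qquad\Gamma_r=\Gamma_0\frac{1-|r'|^2}{|1-r'|^2}.$$

Eliminating the phase of $r'$, or maximizing over it, we find for $|r|<1$

$$(\Delta_r-\Delta_0)^2+\frac{(\Gamma_r-\Gamma_0)^2}4\le\frac{|r|^2\,\Gamma_r\Gamma_0}{1-|r|^2},\qquad|\Delta_r-\Delta_0|\le\frac{|r|}{1-|r|^2}\min(\Gamma_0,\Gamma_r).\tag{14}$$

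For $f>0$ the first relation is an equality, and every point of this circle is reached as the phase of $r$ varies. In any well, a bound on $|r|$ and the loss rate therefore suffice to put an error bar on the parameter-free position $\Delta_0$.

To connect with section III, take $f>0$ and $\phi=u$. Rescale $\psi$ so that $\psi(x_0)=1$, and let $m(E)=\psi'(x_0)$ be the Weyl function [18]. Let $\zeta$ be the logarithmic derivative imposed at $x_0$ by the inner region. On $\Omega$ the Green kernel is the Dirichlet kernel plus $\psi(x)\psi(x')/(m-\zeta)$. Green's identity gives $\langle u|\psi\rangle=u'(x_0)/(E_n-E)$. Hence, exactly,

$$\Sigma(E)=E_n+\frac{s^2}{\tilde m(E)-\zeta},\qquad\tilde m=m-\frac{s^2}{E_n-E}.\tag{15}$$

For real $E$, $\tilde m$ is real, while Eq. (12) gives $|\operatorname{Im}\zeta|=(1-|r|^2)/|w_r(x_0)|^2$. Therefore

$$|\Sigma_r-E_n|\le\frac{1+|r|}{1-|r|}\,|w_-(x_0)|^2s^2.\tag{16}$$

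### C. Elastic regularizations

The models of Refs. [5,7] have $|r|=1$. For $f>0$ and $r'=e^{i\beta}$, Eq. (13) becomes

$$\Sigma_r=\Delta_0+\frac{\Gamma_0}2\cot\frac\beta2.$$

This takes every real value. Its pole corresponds to avoided crossings of the kind found in Ref. [7]. For a uniformly distributed phase, the distribution is Lorentzian with center $\Delta_0$ and full width $\Gamma_0$. The scatter among elastic models is thus set by the loss rate at an absorbing mirror.

Letting the atomic radius vanish does not remove this ambiguity. The potential of Ref. [5] has the form $V_R(x)=\int_0^2\rho(y)V(x+Ry)\,dy$, with $\rho$ normalized and $0\le\rho\le Cy$. It is $O(1/x)$ at the wall. By Hardy's inequality, its Dirichlet eigenvalues for $f>0$ are discrete and continuous in $R>0$.

On $[R,2R]$ we have $V_R\le-c/R^3$, whereas confinement costs only $O(R^{-2})$. Every eigenvalue of fixed index therefore tends to $-\infty$ as $R\to0$. Given $E$ and $R_0$, choose an eigenvalue above $E$ at $R_0$: it must cross $E$ at a smaller radius. Consequently, *every real energy is an eigenvalue along some sequence $R\to0$*.

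### D. Arbitrary surface

We now drop all assumptions on the region outside $\Omega$. Let $\mathcal K$ be the Hilbert space of the other degrees of freedom, such as surface excitations, transverse motion and spin, with Hamiltonian $K$. The total Hamiltonian $H$ may be any self-adjoint operator, on a space containing $L^2(\Omega)\otimes\mathcal K$, such that

$$H(\phi\otimes\xi)=h\phi\otimes\xi+\phi\otimes K\xi.\tag{17}$$

This is required only when $\xi$ is in the domain of $K$, $\phi$ and $h\phi$ are in $L^2(\Omega)$, and $\phi=\phi'=0$ at the cuts. Adsorption, resonances, phonon exchange and spin flips outside $\Omega$ are all allowed, for any state of the surface.

The function $u$ fails these conditions only through its slope. Define $\chi(y)=y(1-2y/\pi)^2$ on $[0,\pi/2]$ and zero beyond. Then

$$\|\chi\|^2=\frac{\pi^3}{840}<\frac1{25},\qquad\|\chi''\|^2=\frac8\pi<\frac{64}{25}.$$

Subtract $u'(x_0)\chi(x-x_0)$ from $u$, and likewise remove the slope at $x_0'$ if that cut is present. The subtracted function has norm at most $s/5$. For $s<5$, normalize the result and call it $\phi$. It satisfies Eq. (17), and $\|\phi-u\|\le2s/5$.

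Let $M$ bound $|U\sin^2x-\lambda(x)|$ on the half-cells next to the cuts. The residual $\eta=(h-E_n)\phi$ obeys

$$\|\eta\|\le\epsilon\equiv\frac{(8+M)s}{5-s}.$$

Since $\langle u|\eta\rangle=0$, we also have $|\langle\phi|\eta\rangle|\le\epsilon s/(5-s)\le\epsilon^2/8$.

Write $J\xi=\phi\otimes\xi$, $Y\xi=\eta\otimes\xi$ and $H_0=E_n+K$. Then $HJ=JH_0+Y$, and Duhamel's formula reads

$$e^{-iHt}J-Je^{-iH_0t}=-i\int_0^te^{-iH(t-t')}\,Y\,e^{-iH_0t'}dt'.\tag{18}$$

The left side has norm at most $\epsilon|t|$. Taking its adjoint at time $-t$ and multiplying by $Y$ gives $\|J^\dagger e^{-iHt}Y\|\le\epsilon^2(t+1/8)$ for $t\ge0$. We multiply Eq. (18) by $J^\dagger$ and insert this bound in the integral. Replacing $\phi$ by $u$ costs at most $4s/5$, so that

$$\boxed{\,\bigl\|\langle u|e^{-iHt}|u\rangle-e^{-i(E_n+K)t}\bigr\|\le B\equiv\tfrac12\epsilon^2t(t+1)+s\,}\tag{19}$$

in operator norm on $\mathcal K$. If $B<1$, the phase accumulated in a laboratory time $\tau$ differs from the reference phase by at most $\arcsin B$. The corresponding frequency error is

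$$\Delta\nu\le\frac{\arcsin B}{2\pi\tau},\qquad t=\frac{E_r\tau}\hbar.\tag{20}$$

In an interferometer, this applies to each arm. If the arms carry different hyperfine states conserved by $K$, the same two uses of Eq. (18) bound the amplitude for transfer between them by $\epsilon_1\epsilon_2t^2/2+s_1+s_2$.

### E. Optimality

The dependence on $s^2t^2$ cannot be improved within the class (17). Take $f>0$, fix $\gamma>0$, and impose at $x_0$ the real Robin condition $\zeta=\operatorname{Re}\tilde m(E_n+i\gamma)$. Equation (15) gives $\Sigma(E_n+i\gamma)=E_n-i\sigma$, with $\sigma=s^2/\operatorname{Im}\tilde m$.

Let $s_k$ be the slopes of the other reference states and $D$ the distance to the nearest of their levels. Expanding $\psi$ in reference states,

$$\operatorname{Im}\tilde m(E_n+i\gamma)=\sum_{k\ne n}\frac{\gamma s_k^2}{(E_k-E_n)^2+\gamma^2}\le C\gamma,\qquad C=(1+D^{-2})\operatorname{Im}m(E_n+i).$$

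Take a fixed smooth $\chi_0$ supported in the first half-cell, with $\chi_0(x_0)=1$. The Dirichlet resolvent bound gives

$$\operatorname{Im}m(E_n+i)=\|\psi\|^2\le\bigl(\|\chi_0\|+\|(h-E_n-i)\chi_0\|\bigr)^2,$$

which is bounded in terms of $M$ alone. The amplitude $A(t)=e^{iE_nt}\langle u|e^{-iHt}|u\rangle$ then satisfies

$$\gamma\int_0^\infty e^{-\gamma t}[1-A(t)]\,dt=\frac\sigma{\gamma+\sigma}\ge\frac{s^2}{s^2+C\gamma^2}.\tag{21}$$

The same average of the quadratic term in Eq. (19) is $\epsilon^2/\gamma^2$. Before saturation, the two differ by a factor controlled by $M$ and the level spacing only. Together with Eq. (11), this shows that no bound valid for all surfaces can have a better tunneling exponent.

## V. Error bars for FORCA-G

The bounds below follow from elementary evaluation of the preceding formulas, rounded in the unfavorable direction.

**Potential.** Consider the equilibrium Casimir-Polder potential, written as a Matsubara sum in Ref. [5]. Assume $-1\le r_{\rm TE}\le0\le r_{\rm TM}\le1$ at imaginary frequencies, as for a nonmagnetic dielectric or metal. Replacing these coefficients by $\mp1$ and the polarizability volume by its static value $\alpha_0=47.3$ Å$^3$ gives, at temperature $\Theta$,

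$$0\le-E_rV\le\frac{k_B\Theta\alpha_0}{2z^3}\sum_{l\ge0}{}'\,e^{-y_l}\Bigl(1+y_l+\frac{y_l^2}2\Bigr)\le\frac{k_B\Theta\alpha_0}{4z^3}+\frac{3\hbar c\alpha_0}{8\pi z^4}.$$

Here $y_l=4\pi lk_B\Theta z/\hbar c$, the prime halves the term $l=0$, and the remaining decreasing terms have been bounded by an integral. For $\Theta\le300$ K,

$$0\le-V\le6.7\,(\pi/x)^4+0.5\,(\pi/x)^3.\tag{22}$$

Thus $|V|\le v$, with $v=0.21$, $0.057$ and $0.035$ beyond $2.5\pi$, $3.5\pi$ and $4\pi$, respectively. Only these bounds and $V\le0$ are used below.

**Band edges.** We use the Kato-Temple inequality [19]. If a trial function has mean energy $\mu$ and variance $\sigma^2$, and $\mu<\beta\le e_{k+1}$, then $e_k\ge\mu-\sigma^2/(\beta-\mu)$. Take the free eigenfunctions as trial functions and the next free eigenvalue as $\beta$. For the edges in Eq. (5) the variance is $U^2/8$, except for $e_1^D$, where it is $U^2/16$. For $U\le16$, each of these edges is therefore at least its free value plus $U/2-\theta$, with $\theta=U^2/(128-4U)$. Hence, for $y=\lambda-U/2+\theta<4$,

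$$F_\pm(\lambda)\ge\frac{\cos(\pi\sqrt y/2)}{1-y},\qquad F_D(\lambda)\ge\frac{\sin(\pi\sqrt y/2)}{\sqrt y}.\tag{23}$$

The same inequality with $\sin x$ and $\beta=9+U/2-\theta$ bounds $E_+$ from below. The Ritz method with $\cos x$ and $\cos3x$ bounds $E_-$ from above. For $U=3$, the trial function $\cos2x$ gives $e_1^N\ge5.339$, and the constant function then bounds $E_b$. The results are

$$\begin{aligned}U=3:&\quad E_b\ge1.206,\quad E_-\le1.6862,\quad E_+\ge3.1715,\\U=10:&\quad E_b\ge0,\quad E_-\le2.9352,\quad E_+\ge7.067.\end{aligned}$$

We consider reference levels with $|E_n-\bar E-n\pi f|\le0.002$, or 16 Hz. The ladder offsets $\bar E=1.4367$ for $U=3$ and $2.8848$ for $U=10$ are read from the tables of Ref. [5]. The tolerance is at least three times the bound (22) in the wells concerned. We label by $i$ the half-cell lying between $i/2$ and $(i+1)/2$ periods from well $n$.

**Mirror below the atom.** Case (a) applies, with

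$$\lambda^-=\bar E-0.002+i\delta/2,\qquad\lambda^+=\bar E+0.002+v+(i+1)\delta/2.$$

For $U=3$ and $n\le27$ we take $x_0=3.5\pi$ and $x_N=(n-4.5)\pi$, so that $\Lambda\le1.79$. The first half-cell has $i=2n-8$ and $v=0.057$. The sum $S$ runs over $9\le i\le2n-9$, with $v=0.035$. Equations (8) and (23) give the following lower bounds on $100g$ for $i=9,\dots,45$:

> 52, 63, 72, 79, 84, 89, 93, 96, 98, 101, 102, 104, 105, 105, 106, 106, 106, 105, 105, 104, 103, 101, 100, 98, 96, 93, 91, 88, 85, 82, 78, 74, 69, 64, 58, 52, 44.

For $U=10$ we take $x_0=2.5\pi$, $x_N=(n-1.5)\pi$ and $v=0.21$, so that $\Lambda\le3.21$. The first half-cell has $i=2n-6$, and the sum runs over $3\le i\le2n-7$. The lower bounds on $100g$ for $i=3,\dots,19$ are:

> 99, 124, 142, 156, 168, 178, 186, 193, 200, 205, 211, 215, 219, 223, 226, 229, 231.

**Mirror above the atom.** For $U=3$ we keep the same $x_0$ and $x_N$. Case (b) now applies, with $\lambda^+=\bar E+0.002+v-i\delta/2$. Equation (9) and the concavity of the square root give

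$$S\ge\frac{4\pi}{3\delta}\Bigl[(i\delta/2-0.2677)^{3/2}\Bigr]_{i=8.5}^{i=2n-8.5}.$$

We place the downhill cut at $x_0'=(n+23.5)\pi$, and use $\Lambda\le3.15$ and $E_-\ge1.206$ in $P$. The slope at $x_0'$ is covered by the reflection of the case $n=27$ above, which gives $u'(x_0')^2\le8.5\times10^{-15}$.

Finally, $\epsilon^2\le5s^2$ for $U=3$, where $M\le3.15$, and $\epsilon^2\le8.5s^2$ for $U=10$, where $M\le6.5$. Table I collects the results for $\tau=0.15$ s, the coherence time reported in Ref. [2].

| Mirror | $U$ | $n$ | $z$ (µm) | $S\ge$ | $P\le$ | $s^2\le$ | $\Delta\nu$ (Hz) $\le$ |
|---|---|---|---|---|---|---|---|
| above | 3 | 17 | 4.5 | 29.2 | 1.3 | $2.8\times10^{-13}$ | $4.4\times10^{-5}$ |
| above | 3 | 18 | 4.8 | 34.3 | 1.3 | $1.1\times10^{-14}$ | $1.9\times10^{-6}$ |
| below | 3 | 22 | 5.9 | 25.5 | 1.1 | $9.3\times10^{-12}$ | $1.5\times10^{-3}$ |
| below | 3 | 24 | 6.4 | 28.9 | 1.1 | $3.1\times10^{-13}$ | $4.9\times10^{-5}$ |
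| below | 3 | 27 | 7.2 | 32.5 | 1.1 | $8.5\times10^{-15}$ | $1.5\times10^{-6}$ |
| below | 10 | 12 | 3.2 | 27.4 | 3.4 | $4.3\times10^{-12}$ | $1.2\times10^{-3}$ |
| below | 10 | 13 | 3.5 | 32.0 | 3.4 | $4.4\times10^{-14}$ | $1.2\times10^{-5}$ |

*Table I. Frequency error per level, for arbitrary physics within 0.93 µm ($U=3$) or 0.66 µm ($U=10$) of the mirror. Each row also holds for all larger $n$, with the cuts translated along with the well. When the mirror is above, $S$ and $P$ refer to $x_0$, and $s^2$ includes both cuts.*

## VI. Discussion

Reference [5] proposed a Casimir-Polder measurement near 5 µm and a Yukawa search in wells 40 and 70. Their insensitivity to short-range physics was inferred from four choices of regularization. Table I establishes it for every surface: at 5 µm when the mirror is above the atom, and in the two far wells for either orientation. In those wells the error remains below $2\times10^{-5}$ Hz even for $\tau=1$ s. The bounds also hold at the avoided crossings of Ref. [7], where varying a model is least informative.

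The near regime of Ref. [5], which compares two isotopes in wells 4 and 6, is governed instead by Eq. (13). The subtraction cancels the short-range term only if that term is the same for both isotopes. The phase accumulated in the van der Waals well is large and scales as the square root of the mass, so there is no reason to expect this. Equation (14) provides a sufficient criterion: $|r|\Gamma_0/(1-|r|^2)$ should be below the required accuracy for each isotope.

Our results have three limitations. We have not evaluated $\Delta_0$, $\Gamma_0$ or the reference levels for a particular mirror; this requires integrating Eq. (1) with its optical data. The thresholds in Table I are sufficient conditions and are probably conservative by several wells. Finally, errors in $V$ inside $\Omega$, including the adsorbate fields observed in Ref. [2], must be assessed separately, as must noise acting on the atom there.

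## VII. Conclusions

Predictions for atoms trapped near a mirror do not require a regularization radius or a model core. In every well, the departure from full absorption is bounded by the width and the short-range reflectivity through Eq. (14). For a completely unknown surface, Eqs. (10) and (19) give an explicit error with an optimal tunneling exponent. With the mirror above the atoms, $U=3$ and $\tau=0.15$ s, this error is below the FORCA-G target from 4.5 µm onward.
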